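# A short proof of the structure theorem for the free boundary close to singularities in the obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberle, Shahgholian and Weiss showed that, close to a singular point of the obstacle problem, the cross sections of the coincidence set are asymptotically ellipsoids. Their proof rests on the classification of global solutions by Eberle, Figalli and Weiss. We give a short proof that uses only the classical theory and contains a new proof of that classification. Two examples show that the published statement needs two corrections, and we prove it in corrected form.

**Contents.** 1. Introduction. 2. Notation and known results. 3. Main part. Appendix. References.

## 1. Introduction

Melting ice, Hele-Shaw flow and a membrane resting on an obstacle all involve an interface that has to be found together with the solution. The common model is the obstacle problem
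$$\Delta u=c(x)\chi_{\{u>0\}},\quad u\ge0\quad\text{in }\Omega\subset\mathbb R^N,\qquad c\text{ Lipschitz},\quad c\ge c_0>0. \tag{1.1}$$
We write $\mathcal C=\{u=0\}$ for the coincidence set and $\Gamma=\partial\{u>0\}\cap\Omega$ for the free boundary.

Caffarelli [3, 5] divided $\Gamma$ into a regular part, which is a hypersurface, and a singular part. The singular part is by now understood in great detail, see for instance [16]. The present note concerns the shape of the regular part as it approaches a singular point.

### 1.1. The free boundary close to singularities

Schaeffer's examples [23] show that $\mathcal C$ can be very complicated near a singular point, even for smooth $c$. Eberle, Shahgholian and Weiss [14] discovered that its cross sections nevertheless have a universal shape.

Write $x=(x',x'')\in\mathbb R^m\times\mathbb R^n$ with $m,n\ge1$. Let $x^0\in\Gamma$ satisfy
$$\frac{u(x^0+rx)}{r^2}\to p(x)\quad\text{locally uniformly as }r\to0, \tag{1.2}$$
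where $p$ is a positive definite quadratic form in $x'$ alone. We normalize $c(x^0)=1$. Let $E'=\{q\le1\}\subset\mathbb R^m$, with $q$ a quadratic form, be the ellipsoid of diameter $1$ that is the coincidence set of a global solution in $\mathbb R^m$ with blow-down $p$.

The *cross section* over $x''$ is $\{y'\in B'_{2\delta}((x^0)'):u(y',x'')=0\}$. Its diameter is $d(x'')$, and $I_\delta$ is the set of $x''$ for which it is nonempty. For $x\in\mathcal C$, let $\nu''(x)$ be the unit vector in the direction of
$$\int_{\mathcal C\cap B_\rho(x)}(x-y)''\,dy,\qquad \rho=d(x''). \tag{1.3}$$
If $d(x'')=0$, we take the limit of these unit vectors as $\rho\to0$.

**Main Theorem.** *Let $u$ satisfy (1.1) and (1.2), with $c\in C^{1,\alpha}$ for some $\alpha>0$. There are $\delta>0$ and a function $\omega$ with $\omega(0+)=0$ such that the following holds for all $x\in\Gamma\cap B_\delta(x^0)$. Write $d=d(x'')$.*

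**(i)** *If $d>0$, then $x$ is regular. There are a point $t'(x'')$, which tends to $(x^0)'$ as $x''\to(x^0)''$, and a function $\eta$ with $\|\eta\|_{C^2(B_3)}\le\omega(|x-x^0|)$ such that, with $\tau=(t'(x'')-x')/d$, the set $\{y\in B_3:u(x+dy)=0\}$ equals either*

- **(a)** $\{y\in B_3:\ q(y'-\tau)+\eta(y)\le1\}$, *or*
- **(b)** $\{y\in B_3:\ q(y'-\tau)+\eta(y)\le1-\kappa\,y''\cdot\nu''(x)\}$ *for some $\kappa=\kappa(x)>0$. In this case $\nu''$ is well defined on $\mathcal C\cap B_d(x)$, and its oscillation there is at most $\omega(|x-x^0|)$.*

**(ii)** *If $d=0$, then either*

- **(a)** *$x$ is singular and $d(y'')=o(|y''-x''|)$ as $y''\to x''$, or*
- **(b)** *$x$ is regular and, for some $\kappa=\kappa(x)>0$,*
$$d(y'')^2=\kappa\,\big((x''-y'')\cdot\nu''(x)\big)_++o(|y''-x''|).$$
*In particular,*
$$\frac{d(y'')-d(x'')}{\sqrt{|(y''-x'')\cdot\nu''(x)|}}\to\sqrt\kappa \tag{1.4}$$
*as $y''\to x''$ in $I_\delta$ non-tangentially, that is, with $|(y''-x'')\cdot\nu''(x)|/|y''-x''|$ bounded away from zero.*

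*If $c$ is only Lipschitz, then every singular point near $x^0$ still has $d=0$ and satisfies (ii)(a). Moreover, for each $\theta>0$, part (i) holds with $C^1$ in place of $C^2$ at the points where $d\ge\theta\,r(x)$. Here $r(x)$ is the scale (3.6), and $\delta,\omega$ depend on $\theta$.*

**Remark 1.1** (The form of (i)). By the implicit function theorem, (i)(a) says that $\mathcal C$ is $C^2$-close at scale $d$ to the cylinder $(t'+dE')\times\mathbb R^n$. Likewise (i)(b) says that it is close to a cylinder over a paraboloid with cross section $t'+dE'$. In [14], (i)(b) is asserted only in the hyperplane $y''\cdot\nu''(x)=0$.

**Remark 1.2** (Two corrections). The Main Theorem departs from the statement in [14] in two respects.

1. In [14] everything is stated for Lipschitz $c$. The proof there uses a uniform $C^{2,\beta}$ bound for flat free boundaries [14, Footnote 2], which requires more of $c$. For Lipschitz $c$, part (i) is false: cross sections can be disconnected (Example A.1). We use $c\in C^{1,\alpha}$ only to obtain that same bound.
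2. In [14] the limit (1.4) is taken without restriction on the approach. For $n=1$ every approach is non-tangential. For $n\ge2$ the unrestricted limit need not exist (Example A.2).

Apart from these corrections, the Main Theorem contains all assertions of [14]. The oscillation in (ii)(b) of [14] is taken over a ball of radius zero, so we have omitted it.

**Remark 1.3** (The proof and earlier work). The proof in [14] has two parts, and we shorten both.

The first part is the classification of global solutions, which [14] quotes. It is due to Sakai [22] in the plane, to DiBenedetto, Friedman and Sakai [10, 17] for bounded coincidence sets, and to [13] and finally Eberle, Figalli and Weiss [11] in general. The proof in [11] expands the solution by a generalized Newtonian potential, matches a paraboloid at infinity and slides it, with a separate and delicate argument for $N=3$. We instead match the value and gradient *at one point* with an explicit solution. One application of Liouville's theorem then shows that the two solutions coincide (Proposition 3.3).

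The second part is a local analysis. In [14], and in its recent adaptation [12], one first constructs a scale from the volume of $\mathcal C$. The proof in [14] then distinguishes three regimes for the ratio of $d$ to that scale, and treats singular cross sections separately. We use a single explicit scale and one Taylor expansion.

Several ingredients are borrowed.

- Formula (3.1) is the classical confocal integral for the potential of an ellipsoid [19], together with its limit for paraboloids.
- Comparing a solution with an ellipsoid or paraboloid solution is the strategy of [15, 13, 11].
- Rescaling at the worst scale and applying Liouville's theorem is in the spirit of Simon [24].
- The sign argument in Lemma 3.2 comes from [7], and our planar case is a variant of [22].
- Lemma 3.4, which we reprove, is essentially [14, Lemma 3.1] and goes back to [5].
- A transverse radius similar to (3.6) is used for Hele-Shaw flow by Collins, Kim and Munoz [8].

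## 2. Notation and known results

Balls in $\mathbb R^N,\mathbb R^m,\mathbb R^n$ are denoted by $B,B',B''$, and $\nabla=(\nabla',\nabla'')$. We set $u_{x,r}(y)=u(x+ry)/r^2$. A *global solution* is a function $U\ge0$ of at most quadratic growth with $\Delta U=\chi_{\{U>0\}}$ in $\mathbb R^N$. A *half-space solution* is $\frac12(x\cdot e)_+^2$ with $|e|=1$.

If $U,V$ are global solutions, then $\Delta(U-V)\ge0$ in $\{U>V\}$, and symmetrically. Hence $|U-V|$ is subharmonic.

Besides textbook facts on harmonic functions, we use the following classical results.

**(F1) Compactness** [5, 21]. Let $x^k\in\Gamma$, $x^k\to\bar x\in\Omega$ and $r_k\to0$. Then the functions $u_{x^k,r_k}$ are locally bounded in $C^{1,1}$. A subsequence converges in $C^1_{\rm loc}$ and in $W^{2,l}_{\rm loc}$, for all $l<\infty$, to $c(\bar x)U$, where $U$ is a global solution with $0\in\partial\{U>0\}$. The same compactness holds for $U_{0,R}$ as $R\to\infty$, and these limits are the *blow-downs* of $U$.

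**(F2) Caffarelli's alternative** [3, 5, 21]. Global solutions are convex. Every blow-down is a half-space solution or a homogeneous quadratic polynomial. At a fixed $x\in\Gamma$, either all limits of $u_{x,r}/c(x)$ as $r\to0$ are half-space solutions ($x$ is *regular*), or all are homogeneous quadratic polynomials ($x$ is *singular*).

**(F3) Monotonicity.** Let
$$\Phi(v,r,x)=\frac1{r^4}\int_{B_r(x)}\frac{|\nabla v_+|^2}{|y-x|^{N-2}}\,dy\int_{B_r(x)}\frac{|\nabla v_-|^2}{|y-x|^{N-2}}\,dy .$$
For a global solution $U$ with $U(0)=0$, the function $r\mapsto\Phi(\partial_eU,r,0)$ is nondecreasing [1]. By [6, Theorem 1.6], there are $C,\beta,r_0>0$ such that
$$\Phi(\partial_eu,\rho,x)\le(1+r^\beta)\,\Phi(\partial_eu,r,x)+Cr^\beta \tag{2.1}$$
for $|e|=1$, $x\in\Gamma$ near $x^0$ and $0<\rho\le r\le r_0$.

Note that $\Phi(\partial_eu_{x,r},R,0)=\Phi(\partial_eu,rR,x)$ and that $\Phi$ passes to the limit in (F1). For a homogeneous quadratic polynomial $P$ we have $\Phi(\partial_eP,r,0)=c_N|D^2P\,e|^4$.

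**(F4) Stability of regular points** [3, 4, 2]. Let $u_k=u_{x^k,r_k}\to U$ as in (F1). Every compact subset of the interior of $\{U=0\}$ lies in $\{u_k=0\}$ for large $k$. In a fixed neighbourhood of a regular point of $U$, and for large $k$, all free boundary points of $u_k$ are regular and $\{u_k=0\}$ is an epigraph. These graphs converge in $C^1$ to the one bounding $\{U=0\}$. If $c\in C^{1,\alpha}$, they are bounded in $C^{2,\beta}$ for some $\beta>0$ [20, 9], and so converge in $C^2$.

**(F5) The ellipsoid $E'$** [10, 18]. Choose axes so that $p=\frac12\sum_{i\le m}A_ix_i^2$, where $A_i>0$ and $\sum A_i=1$. Given $a_1,\dots,a_m>0$, put
$$\mu(s)=\prod_{j\le m}\Big(\frac{a_j}{a_j+s}\Big)^{1/2},\qquad S_i(\lambda)=\frac12\int_0^\lambda\frac{\mu(s)}{a_i+s}\,ds,\qquad T(\lambda)=\frac14\int_0^\lambda\mu(s)\,ds .$$
One can choose the $a_i$ so that $S_i(\infty)=A_i$ for all $i$, and this condition is invariant under a common factor.

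We fix such $a_i$ with $\max a_i=\frac14$, and set $q(x')=\sum x_i^2/a_i$. Lemma 3.1 and Proposition 3.3, applied with $n=0$, confirm that $\{q\le1\}$ is the ellipsoid $E'$ and that it is unique.

## 3. Main part

We begin with global solutions. Up to the end of Proposition 3.3 we allow $n=0$.

**Lemma 3.1** (Explicit solutions). *Let $t\in\mathbb R^m$, $b\in\mathbb R^n$ and $\gamma\in\mathbb R$, with $b\ne0$ or $\gamma>0$. Set*
$$F(x,s)=\sum_{i\le m}\frac{(x_i-t_i)^2}{a_i+s}-\Big(\gamma+b\cdot x''+\frac{|b|^2}4s\Big),\qquad V(x)=\frac14\int_0^\infty F(x,s)_+\,\mu(s)\,ds. \tag{3.1}$$
*Then $V$ is a global solution, $\{V=0\}=\{q(x'-t)\le\gamma+b\cdot x''\}$, and $V=p+O(|x|^{3/2})$ at infinity.*

*Proof.* We have $|\nabla_xF|^2=-4\partial_sF$ and $\Delta_xF=-4\mu'/\mu$. Also $F<0$ for large $s$, and $\nabla_xF\ne0$ where $F=0$. So $\{V=0\}=\{F(\cdot,0)\le0\}$.

Outside this set, $F(x,\cdot)$ has a unique zero $\lambda(x)>0$. The function $\lambda$ is smooth up to the boundary, vanishes there, and satisfies $\nabla\lambda=4\nabla_xF/|\nabla_xF|^2$. Hence
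$$\partial_iV=(x_i-t_i)S_i(\lambda)\quad(i\le m),\qquad\nabla''V=-T(\lambda)\,b, \tag{3.2}$$
and $\Delta V=-\int_0^\lambda\mu'\,ds+\mu(\lambda)=1$. Since $V$ and $\nabla V$ vanish on the boundary, $V$ solves the equation.

Write $F=X-Y$, where $X$ is the sum and $Y$ the bracket in (3.1). Then
$$p(x'-t)-V(x)=\frac14\int_0^\infty\min(X,Y)\,\mu\,ds.$$
Let $|x|=R\ge1$, and take $C$ so large that $Y\ge0$ for $s\ge CR$. Then $|\min(X,Y)|$ is $O(R)$ for $s\le CR$ and $O(R^2/s)$ for $s\ge CR$. As $\mu(s)\le s^{-1/2}$, the integral is $O(R^{3/2})$. ∎

The next lemma shows that every global solution approaches its polynomial blow-down at a power rate.

**Lemma 3.2.** *Let $U$ be a global solution with $K=\{U=0\}\neq\emptyset$ and $U_{0,R}\to p$ as $R\to\infty$. After a rotation in $x''$ and a translation, one of the following holds:*

1. *$U=U(x')$, and $K$ is bounded in $x'$;*
2. *$U=U(x',x_N)$, the function $h=-\partial_NU$ satisfies $0\le h\not\equiv0$, and $K\subset\{x_N\ge2|x'|\}$.*

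*In both cases $U=p+O(|x|^{5/3})$ at infinity.*

*Proof.* **Step 1.** *The two cases.* Assume $0\in K$, and let $e\in\{0\}\times\mathbb R^n$. By (F3), $\Phi(\partial_eU,R,0)\le\Phi(\partial_ep,1,0)=0$ for all $R$. Since $\partial_eU(0)=0$, the function $\partial_eU$ does not change sign.

A vector space of functions that do not change sign has dimension at most one. Indeed, a circle in it would be the disjoint union of two nonempty closed sets. So either $U=U(x')$, or after a rotation $U=U(x',x_N)$ with $0\le h\not\equiv0$. We discard the remaining variables.

The recession directions of the convex set $K$ lie in $\{p=0\}$. In the first case $K$ is therefore bounded. Then $U-p$ is harmonic outside a ball and is $o(|x|^2)$, hence $O(|x|)$.

In the second case $-e_N$ is not a recession direction. Otherwise the convex function $U$ would be nonincreasing in both directions $\pm e_N$, and $h\equiv0$. So $e_N$ is the only one, and a translation gives $K\subset\{x_N\ge2|x'|\}$.

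**Step 2.** *Growth of $h$.* The function $h\ge0$ is harmonic in the cone $\{x_N<2|x'|\}$. By Harnack's inequality, $h\ge c_1h(-Re_N)$ on $\partial B_R\cap\{x_N\le|x'|\}$, and $h\le Ch(-Re_N)$ there, with constants independent of $R$.

Let $(\varrho,\vartheta)$ be polar coordinates in the $(x_1,x_N)$-plane, with $\vartheta$ measured from $-e_N$. The function $H=\varrho^{2/3}\cos(2\vartheta/3)$ is positive and harmonic in the wedge $\{x_N<|x_1|\}$ and vanishes on its boundary. The maximum principle gives
$$h\ge c_1\,h(-Re_N)\,R^{-2/3}H\quad\text{in }B_R\cap\{x_N<|x_1|\}.$$
Evaluating at $-e_N$, we get $h(-Re_N)\le CR^{2/3}$ for $R>1$. By convexity, $h$ is nonincreasing in $x_N$. So the Harnack bound in the lower cone extends to
$$0\le h(x)\le C(1+|x|)^{2/3}\quad\text{for all }x. \tag{3.3}$$

**Step 3.** *Integration.* Let $x_N\le0$ and $|x|\ge1$. Both $h$ and $U-p$ are harmonic in $B_{|x|/2}(x)$. Hence $|D^2h(x)|\le C|x|^{-4/3}$, and $D^2(U-p)(x)\to0$ as $|x|\to\infty$.

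Integrating $\partial_ND^2(U-p)=-D^2h$ from $x_N=-\infty$ gives $|D^2(U-p)(x)|\le C|x|^{-1/3}$. Thus $U-p=O(|x|^{5/3})$ in $\{x_N\le0\}$. By (3.3), this extends to $x_N>0$. ∎

**Proposition 3.3** (Classification). *Let $U$ be a global solution with $U_{0,R}\to p$ as $R\to\infty$, and suppose that $K=\{U=0\}$ has nonempty interior. Then*
$$K=\{q(x'-t)\le\gamma+b\cdot x''\}$$
*for some $t,b,\gamma$ with $b\ne0$ or $\gamma>0$.*

*Proof.* **Case 1: $m\ge2$.** Let $U_k=U_{0,k}$ and $z=e_1$. Then $U_k(z)\to A_1/2$ and $\xi^k:=\nabla U_k(z)\to\xi^0:=A_1e_1$.

**Step 1.** *Matching at one point.* We claim that for large $k$ there is a function $V_k$, either of the form (3.1) or of the form $p(x'-t)+\text{const}$ with a nonnegative constant, such that
$$V_k(z)=U_k(z),\qquad\nabla V_k(z)=\nabla U_k(z), \tag{3.4}$$
$$\{U_k=0\}\cup\{V_k=0\}\subset\{|x'|\le\varepsilon_k(1+|x|)\}\quad\text{with }\varepsilon_k\to0. \tag{3.5}$$

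Given $\lambda>0$ and $\xi\in\mathbb R^N$ with $\xi'\ne0$, choose
$$t_i=z_i-\frac{\xi_i}{S_i(\lambda)},\qquad b=-\frac{\xi''}{T(\lambda)},\qquad\gamma=\sum_{i\le m}\frac{(z_i-t_i)^2}{a_i+\lambda}-\frac{|b|^2}4\lambda .$$
These parameters are admissible in Lemma 3.1, and $F(z,\lambda)=0$. By (3.2), $\nabla V(z)=\xi$. Integrating $F(z,s)-F(z,\lambda)$ over $(0,\lambda)$ shows that $V(z)$ equals
$$\Psi(\xi,\lambda):=\sum_{i\le m}\frac{\xi_i^2}{S_i^2}\Big(\frac{S_i}2-\frac{T}{a_i+\lambda}\Big)+\frac{|\xi''|^2}{16\,T^2}\int_0^\lambda(\lambda-s)\mu(s)\,ds,$$
where $S_i=S_i(\lambda)$ and $T=T(\lambda)$.

Since $m\ge2$, we have $T=O(\log\lambda)$ as $\lambda\to\infty$. So $\Psi(\xi,\lambda)$ tends to $+\infty$ if $\xi''\ne0$, and to $\sum\xi_i^2/(2A_i)$ if $\xi''=0$. Moreover,
$$\Psi(\xi^0,\lambda)-\frac{A_1}2=\frac{A_1^2}{S_1^2}\Big(\frac{S_1(A_1-S_1)}{2A_1}-\frac T{a_1+\lambda}\Big)<0\quad\text{for large }\lambda,$$
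because $A_1-S_1=O(\lambda^{-m/2})$ while $\lambda^{m/2-1}T\to\infty$. By continuity there are $\Lambda_k\to\infty$ with $\Psi(\xi^k,\Lambda_k)<U_k(z)$.

If $\Psi(\xi^k,\lambda)=U_k(z)$ for some $\lambda>\Lambda_k$, let $V_k$ be the corresponding solution. Otherwise $(\xi^k)''=0$ and $\sum(\xi_i^k)^2/(2A_i)\le U_k(z)$. Then we take $V_k=p(x'-t)+\text{const}$ with $t_i=z_i-\xi^k_i/A_i$, and (3.4) holds with a nonnegative constant.

The formulas for the parameters give $t\to0$, and in the first situation also $b\to0$ and $\gamma_+\to0$. This proves (3.5) for $V_k$. For $U_k$ it follows from $U_{0,R}\to p$.

**Step 2.** *$U_k=V_k$ for large $k$.* Suppose that $w_k=U_k-V_k\not\equiv0$ along a subsequence. By Lemmas 3.1 and 3.2, each $w_k$ is $O(|x|^{5/3})$. So $\rho^{-7/4}\sup_{B_\rho}|w_k|$ attains a positive maximum over $\rho\ge1$, say at $\rho_k$. Set
$$W_k(x)=\frac{w_k(\rho_kx)}{\sup_{B_{\rho_k}}|w_k|}.$$
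Then
$$\sup_{B_1}|W_k|=1,\qquad\sup_{B_R}|W_k|\le R^{7/4}\quad\text{for all }R\ge1/\rho_k .$$

Since $\rho_k\ge1$, the function $W_k$ is harmonic outside the set in (3.5). A subsequence therefore converges to some $W$, in $C^1_{\rm loc}(\{x'\ne0\})$ and in $L^1_{\rm loc}(\mathbb R^N)$. The limit is locally bounded and harmonic off a subspace of codimension $m\ge2$, so it is harmonic in $\mathbb R^N$. By Liouville's theorem, $W$ is affine.

Since $|W_k|$ is subharmonic, $1\le C\int_{B_2}|W_k|$. Hence $W\not\equiv0$.

Passing to a further subsequence, we have two possibilities. If $\rho_k\to\infty$, then $|W(x)|\le|x|^{7/4}$ for all $x$, so $W$ and $\nabla W$ vanish at $0$. If $\rho_k\to\rho<\infty$, then they vanish at $z/\rho$ by (3.4). Either way $W\equiv0$, a contradiction.

So $U_k=V_k$ for large $k$. As $K$ has interior points, $V_k$ is of the form (3.1), and scaling back gives the claim.

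**Case 2: $m=1$.** In alternative 1 of Lemma 3.2, $K$ is an interval times $\mathbb R^n$, as claimed. In alternative 2 we work in the plane of $x_1+ix_N$. The function
$$G=x_1-\partial_1U+i\,\partial_NU$$
is holomorphic outside $K$ and equals $x_1$ on $\partial K$. It satisfies $\operatorname{Im}G=-h\le0$ and $\operatorname{Re}G'=\partial_{NN}U\ge0$.

The curve $\partial K$ is a Jordan arc with both ends at infinity. Let $f$ map the lower half-plane conformally onto $\mathbb C\setminus K$, with $f(\infty)=\infty$. It extends to a homeomorphism of the closures. The function $h\circ f$ is positive and harmonic and vanishes on $\mathbb R$, so it is a multiple of $\operatorname{Im}\zeta$. After a real affine change of $\zeta$ we therefore have $G(f(\zeta))=\zeta$.

In particular $\operatorname{Re}f(\zeta)=\zeta$ on $\mathbb R$. By Schwarz reflection $f$ is entire, with $\operatorname{Re}f'=1$ on $\mathbb R$. In the lower half-plane, $\operatorname{Re}f'=\operatorname{Re}(1/G'(f))\ge0$. The Poisson representation now gives $\operatorname{Re}f'=1+\text{const}\cdot\operatorname{Im}\zeta$.

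So $f$ is a polynomial of degree at most two, and $\partial K=\{(\zeta,\operatorname{Im}f(\zeta)):\zeta\in\mathbb R\}$. Since $K$ lies in a cone, this curve is a parabola opening upwards. ∎

We now return to the local solution $u$, and assume $x^0=0$.

**Lemma 3.4.** *Let $x^k\in\Gamma$, $x^k\to0$, $r_k\to0$ and $u_{x^k,r_k}\to U$. If a blow-down $P$ of $U$ is a polynomial, then $P=p$.*

*Proof.* By (2.1), for all $R>0$ and all small $r$,
$$\Phi(\partial_eU,R,0)=\lim_k\Phi(\partial_eu,Rr_k,x^k)\le(1+r^\beta)\,\Phi(\partial_eu,r,0)+Cr^\beta .$$
Letting $r\to0$ and then $R\to\infty$, we get $|D^2P\,e|\le|D^2p\,e|$ for all $e$. For the coordinate vectors this gives $\partial_{ii}P\le|D^2P\,e_i|\le\partial_{ii}p$. Since $\Delta P=\Delta p$, all these inequalities are equalities, and $D^2P=D^2p$. ∎

By (1.2) there is $\delta_0>0$ such that
$$Z:=\mathcal C\cap\big(\overline{B'_{2\delta_0}}\times\overline{B''_{2\delta_0}}\big)\subset\{|y'|\le|y''|/4\}.$$
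So the cross sections near $0$ do not depend on the choice of $\delta\le\delta_0$. For $x\in\Gamma\cap B_{\delta_0}$ define
$$r(x)=\max\big\{|y'-x'|:\ y\in Z,\ |y''-x''|\le|y'-x'|\big\}. \tag{3.6}$$
At a maximizer, $r(x)\le\frac14(|y''|+|x''|)\le\frac14(r(x)+2|x|)$. Hence $r(x)\le|x|$. By definition,
$$|y'-x'|\le\max\{r(x),\,|y''-x''|\}\quad\text{for all }y\in Z. \tag{3.7}$$
In particular $d(x'')\le2r(x)$.

**Proposition 3.5.** *If $r(x)=0$, then $x$ is singular and $d(x'')=0$.*

*If $x^k\in\Gamma$, $x^k\to0$ and $r_k=r(x^k)>0$, then along a subsequence $x^k$ is regular and*
$$\{u_{x^k,r_k}=0\}\cap B_7=\{g_k\le0\}\cap B_7,\qquad g_k(0)=0,\qquad g_k\to g:=q(y'-t)-\gamma-b\cdot y'' .$$
*Here $\nabla g\ne0$ on $\{g=0\}$. The convergence is in $C^1(\overline{B_7})$, and in $C^2(\overline{B_7})$ if $c\in C^{1,\alpha}$.*

*Proof.* No half-space solution has positive Laplacian throughout the cone $D=\{|y'|>|y''|\}$, because $D=-D$. If $r(x)=0$, then (3.7) shows that every blow-up at $x$ has positive Laplacian in $D$. So $x$ is singular, and $d(x'')\le2r(x)=0$.

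For the second part, let $u_{x^k,r_k}\to U$. By (3.7), $\Delta U=1$ in $D\cap\{|y'|>1\}$. So every blow-down of $U$ is a polynomial, and it equals $p$ by Lemma 3.4.

By (3.6), $U$ vanishes at a point with $|y'|=1$, so $U\ne p$. If the convex set $\{U=0\}$ had empty interior, then $\Delta U=1$ everywhere, and Liouville's theorem would give $U=p$. Hence Proposition 3.3 applies and $\{U=0\}=\{g\le0\}$. In particular, all free boundary points of $U$ are regular.

Now apply (F4). Near a point of $\{g=0\}$, and in suitable coordinates, $g=\varphi\cdot(f-y_N)$, where $\varphi>0$ is smooth and $f$ is the graph function. Replace $f$ by the graph function of $\{u_{x^k,r_k}=0\}$. Away from $\{g=0\}$ keep $g$. A partition of unity glues these pieces to $g_k$. ∎

*Proof of the Main Theorem.* It suffices to show that every sequence $x^k\to0$ in $\Gamma$ has a subsequence along which the assertions hold with errors tending to zero.

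**(i) Cross sections of positive diameter.** Let $d_k=d((x^k)'')>0$. Then $r_k=r(x^k)>0$, so Proposition 3.5 applies and $x^k$ is regular. Put $\varepsilon_k=d_k/r_k\in(0,2]$.

**Step 1.** *Taylor expansion.* In $B_3$, the coincidence set of $u_{x^k,d_k}$ is $\{G_k\le0\}$, where $G_k(y)=\varepsilon_k^{-2}g_k(\varepsilon_ky)$. We have $G_k(0)=0$ and $D^2G_k\to D^2q$ uniformly. Define $\tau_k$ by $\varepsilon_k\nabla q(\tau_k)=-\nabla'g_k(0)$. Then
$$G_k(y)=q(y'-\tau_k)-q(\tau_k)+\varepsilon_k^{-1}\nabla''g_k(0)\cdot y''+o(1)\quad\text{in }C^2(B_3). \tag{3.8}$$

The rescaled cross section $\Sigma_k=\{G_k(\cdot,0)\le0\}$ contains $0$ and has diameter $1$. The $\tau_k$ are bounded, since otherwise $2\tau_k/|\tau_k|\in\Sigma_k$ for some large $k$. Let $\tau_k\to\tau$. Then $\tau\ne0$, since otherwise $\Sigma_k$ would shrink to a point.

So $\Sigma_k$ converges to $\tau+\sqrt{q(\tau)}\,E'$, in Hausdorff distance and in measure. Comparing diameters gives $q(\tau)=1$. Let $t'(x'')$ be the barycentre of the cross section. Up to an error $o(1)$ in (3.8), we may replace $q(\tau_k)$ by $1$ and then $\tau_k$ by $(t'((x^k)'')-(x^k)')/d_k$.

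**Step 2.** *The direction $\nu''$.* We work at scale $r_k$. If $B_\rho(z)\subset B_7$, the divergence theorem gives
$$\int_{\{g_k\le0\}\cap B_\rho(z)}(z-y)''\,dy=\int_{\{g_k=0\}\cap B_\rho(z)}\frac{\rho^2-|y-z|^2}{2|\nabla g_k|}\;\nabla''g_k\,dS(y). \tag{3.9}$$
Let $z\in\{g_k\le0\}\cap B_{\varepsilon_k}$, and let $\rho$ be the diameter of the cross section through $z$. By (3.7), $\rho\le4$.

If $\rho>0$, then $B_\rho(z)$ meets $\{g_k=0\}$. So the vector (1.3) is a positive multiple of a weighted average of $\nabla''g_k$ over $B_\rho(z)$. If $\rho=0$, then $g_k(z)=0$, and for small radii these averages tend to $\nabla''g_k(z)$.

**Step 3.** *The alternative.* Suppose $b=0$. Then $\nabla'g(0)\ne0$. Since $\tau_k$ is bounded, $\varepsilon_k$ stays away from zero. As $\nabla''g_k(0)\to0$, the term linear in $y''$ in (3.8) is $o(1)$. This is (a).

Suppose $b\ne0$. Then $\nabla''g_k\to-b$ uniformly. By Step 2, $\nu''$ is well defined on $\mathcal C\cap B_{d_k}(x^k)$ and converges there uniformly to $-b/|b|$. This bounds the oscillation.

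Also by Step 2, $\nu''(x^k)=\beta_k/|\beta_k|$, where $\beta_k$ is an average of $\nabla''g_k$ over $B_{\varepsilon_k}$. Since $\nabla\nabla''g_k\to0$ uniformly, $\nabla''g_k(0)=\beta_k+o(\varepsilon_k)$. So (3.8) is (b), with $\kappa=|\beta_k|/\varepsilon_k$.

If $c$ is only Lipschitz and $\varepsilon_k\ge\theta$, then $g_k\to g$ in $C^1$. This already gives (3.8) in $C^1(B_3)$, as well as $\nabla''g_k(0)=\beta_k+o(\varepsilon_k)$. The rest of the argument is unchanged.

**(ii) Cross sections of diameter zero.** By Proposition 3.5, a point $x\in\Gamma$ near $0$ is singular if $r(x)=0$, and regular if $r(x)>0$.

**Case 1: $r(x)=0$.** Here $c$ need only be Lipschitz. If $x$ is close to $0$, every blow-up at $x$ is positive definite on $\mathbb R^m\times\{0\}$. Otherwise there would be singular points $x^k\to0$ whose blow-ups converge to a polynomial $P\ne p$. For sufficiently small radii $\rho_k$ we would have $u_{x^k,\rho_k}\to P$, contradicting Lemma 3.4.

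Now let $y^j,\tilde y^j\in Z$ lie in a common cross section, with $0<\rho_j=|(y^j-x)''|\to0$. By (3.7), the points $(y^j-x)/\rho_j$ and $(\tilde y^j-x)/\rho_j$ are bounded. Along a subsequence they converge to two zeros of a blow-up at $x$. These zeros form a linear subspace, and the two limits differ by a vector in $\mathbb R^m\times\{0\}$. So they coincide. Thus $|y^j-\tilde y^j|=o(\rho_j)$, which is (a).

**Case 2: $r(x)>0$ and $d(x'')=0$.** We centre the coordinates at $x$ and rescale by $r(x)$. For $x$ close to $0$, Proposition 3.5 shows that the coincidence set in $B_7$ is $\{\tilde g\le0\}$. Here $\tilde g\in C^2$ is uniformly convex in $y'$, $\tilde g(0)=0$ and $\nabla\tilde g(0)\ne0$.

The cross section over $0$ is a single point, so $\nabla'\tilde g(0)=0$. By (3.9), $\nabla''\tilde g(0)=\beta\,\nu''(x)$ with $\beta>0$.

By (3.7), the cross sections over small $y''$ lie in $\overline{B_1'}$. There $\tilde g\ge c_1|y'|^2-C|y''|$, so in fact they lie in $\{|y'|^2\le C|y''|\}$. In this region Taylor's formula reads
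$$\tilde g(y)=Q(y')+\beta\,y''\cdot\nu''(x)+o(|y''|),$$
with $Q$ a positive definite quadratic form.

So the cross section over $y''$ lies between the two sets $\{Q\le-\beta\,y''\cdot\nu''(x)\pm o(|y''|)\}$. Taking diameters gives the expansion in (b). If the cross section is nonempty, then $y''\cdot\nu''(x)\le o(|y''|)$. For non-tangential $y''$ this forces $y''\cdot\nu''(x)<0$, and (1.4) follows. ∎

## Appendix. The two corrections are needed

This appendix is not used in the proof.

We first construct a solution in $\mathbb R^2$ with infinitely many tips, taking $x'=x_1$ and $x''=x_2$. Define $\phi,\psi\ge0$ by $x_2+i|x_1|=(\phi+i\psi)^2$, so that $\Delta=(\partial_\phi^2+\partial_\psi^2)/(4\phi^2+4\psi^2)$. A direct computation shows that
$$W_\varepsilon=(\psi-\varepsilon)_+^2\big(2\phi^2+\tfrac43\varepsilon\psi+\tfrac23\varepsilon^2\big)$$
is a global solution. For $\varepsilon>0$ its coincidence set is a parabolic region with tip $(0,-\varepsilon^2)$, and $W_0=x_1^2/2$.

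Replace $\varepsilon$ by $\varepsilon\chi(x)$, where $\chi\in C_c^\infty(B_1;[0,1])$ is radial and equals $1$ on $B_{1/2}$. Away from the origin, $\phi^2$ is smooth. So is $\psi$, except on the positive $x_2$-axis, near which it equals $|x_1|/(2\phi)$. For small $\varepsilon$ the new function $\widetilde W_\varepsilon$ therefore solves (1.1), with a coefficient that has Lipschitz constant $O(\varepsilon)$ and equals $1$ outside $B_1\setminus B_{1/2}$. Outside $B_1$ we have $\widetilde W_\varepsilon=x_1^2/2$.

For large $k$ let $z^k=(0,2^{-k})$ and $\rho_k=4^{-k}$. Set
$$u(x)=\rho_k^2\,\widetilde W_{\rho_k}\big((x-z^k)/\rho_k\big)\ \text{ in }B_{\rho_k}(z^k),\qquad u(x)=x_1^2/2\ \text{ elsewhere}.$$
Then $u$ solves (1.1) and satisfies (1.2) at $0$ with $p=x_1^2/2$. Its tips accumulate at $0$.

**Example A.1** (Part (i) fails for Lipschitz $c$). In coordinates $y$ centred at one of the tips, $u=\frac12f_+^2$. Here $f=-y_2+O(|y|^2)$ is analytic and even in $y_1$, and $\Delta(f^2/2)=1$. Replace $f$ by
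$$\tilde f=f+\sigma\,\chi_0(y)\,P(y)\log|y|,\qquad P=y_1^2-\tfrac13y_2^2,$$
where $\sigma>0$ and $\chi_0$ is a radial cut-off with small support.

The cubic $y_2P$ is harmonic, so $\Delta(y_2P\log|y|)=6y_2P/|y|^2$ is Lipschitz. All other terms of $\tilde f^2-f^2$ have bounded third derivatives. If we make this change at every tip, with $\sigma$ small enough depending on the tip, then (1.1) and (1.2) still hold.

On $\{y_2=0\}$ we have $\tilde f=\sigma y_1^2\log|y_1|+O(y_1^2)<0$ for small $y_1\ne0$. On the other hand, $\tilde f(0,y_2)>0$ for small $y_2<0$. So the cross sections just below each tip are nonempty and symmetric, and they miss $y_1=0$. They are disconnected, and hence neither (i)(a) nor (i)(b) holds.

**Example A.2** (The limit (1.4) must be non-tangential). With the unperturbed $u$, define
$$v(x)=u\big(x_1,\ |x''+(1,0)|-1\big),\qquad x''\in\mathbb R^2.$$
Near $0\in\mathbb R^3$, $v$ solves (1.1) with coefficient $c+\partial_2u/|x''+(1,0)|$. It satisfies (1.2) with $p=x_1^2/2$ and $n=2$.

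The tips become circles of regular points on which $d=0$. At a point of such a circle, the quotient in (1.4) is zero along the circle, while along the radius it tends to a positive number. The cause is the curvature of the circle, since near it the coefficient is analytic up to the free boundary.

## References

[1] H. W. Alt, L. A. Caffarelli, A. Friedman, Variational problems with two phases and their free boundaries, *Trans. Amer. Math. Soc.* 282 (1984).

[2] I. Blank, Sharp results for the regularity and stability of the free boundary in the obstacle problem, *Indiana Univ. Math. J.* 50 (2001).

[3] L. A. Caffarelli, The regularity of free boundaries in higher dimensions, *Acta Math.* 139 (1977).

[4] L. A. Caffarelli, Compactness methods in free boundary problems, *Comm. Partial Differential Equations* 5 (1980).

[5] L. A. Caffarelli, The obstacle problem revisited, *J. Fourier Anal. Appl.* 4 (1998).

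[6] L. A. Caffarelli, D. Jerison, C. E. Kenig, Some new monotonicity theorems with applications to free boundary problems, *Ann. of Math.* 155 (2002).

[7] L. A. Caffarelli, L. Karp, H. Shahgholian, Regularity of a free boundary with application to the Pompeiu problem, *Ann. of Math.* 151 (2000).

[8] C. Collins, I. Kim, S. Munoz, Space-time geometry of Hele-Shaw flow, arXiv:2608.16509.

[9] D. De Silva, O. Savin, A note on higher regularity boundary Harnack inequality, *Discrete Contin. Dyn. Syst.* 35 (2015).

[10] E. DiBenedetto, A. Friedman, Bubble growth in porous media, *Indiana Univ. Math. J.* 35 (1986).

[11] S. Eberle, A. Figalli, G. S. Weiss, Complete classification of global solutions to the obstacle problem, *Ann. of Math.* 201 (2025); arXiv:2208.03108.

[12] S. Eberle, A. Salib, G. S. Weiss, H. Shahgholian, ACF almost monotonicity at infinity with applications to perturbed global solutions, arXiv:2606.31770.

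[13] S. Eberle, H. Shahgholian, G. S. Weiss, On global solutions of the obstacle problem, *Duke Math. J.* 172 (2023).

[14] S. Eberle, H. Shahgholian, G. S. Weiss, The structure of the regular part of the free boundary close to singularities in the obstacle problem, *J. Differential Equations* 377 (2023); arXiv:2204.03337.

[15] S. Eberle, G. S. Weiss, Characterizing compact coincidence sets in the obstacle problem—a short proof, *St. Petersburg Math. J.* 32 (2021).

[16] A. Figalli, J. Serra, On the fine structure of the free boundary for the classical obstacle problem, *Invent. Math.* 215 (2019).

[17] A. Friedman, M. Sakai, Characterization of null quadrature domains in $\mathbb R^N$, *Indiana Univ. Math. J.* 35 (1986).

[18] L. Karp, On the Newtonian potential of ellipsoids, *Complex Variables Theory Appl.* 25 (1994).

[19] O. D. Kellogg, *Foundations of Potential Theory*, Springer, 1929.

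[20] D. Kinderlehrer, L. Nirenberg, Regularity in free boundary problems, *Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)* 4 (1977).

[21] A. Petrosyan, H. Shahgholian, N. Uraltseva, *Regularity of Free Boundaries in Obstacle-Type Problems*, Amer. Math. Soc., 2012.

[22] M. Sakai, Null quadrature domains, *J. Analyse Math.* 40 (1981).

[23] D. G. Schaeffer, Some examples of singularities in a free boundary, *Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)* 4 (1977).

[24] L. Simon, Schauder estimates by scaling, *Calc. Var. Partial Differential Equations* 5 (1997).
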